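\documentclass[pra,aps,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{Expansion of Bose-Hubbard Mott insulators beyond the Gutzwiller approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gutzwiller simulations indicate that a two-dimensional bosonic Mott insulator released into an optical lattice condenses at finite momenta. We study the exact quantum dynamics of this problem in the limit of large coordination number, for every interaction strength that supports the insulator. For a thick slab expanding in one direction, we derive the condensate momentum $\cos k_x=-J_y/J_x$ and show that it is selected only if the superfluid at the edges exceeds a sharp threshold. Below the threshold, condensates form at $(\pm\pi/2,\pm\pi/2)$ instead. For expansion in all directions, we prove that a pure insulator of any shape condenses and that the condensate is fragmented. The momentum distribution and natural-orbital occupations of the early emission are obtained in closed form. We also show that, on the ordinary square lattice, a suitably symmetric Fock state of hard-core bosons never evolves into a simple condensate.
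\end{abstract}
\maketitle

\section{Introduction}

When the trap holding an ultracold gas is removed and the optical lattice is left on, interactions can build coherence between atoms that initially had none. In one dimension, a Mott insulator of hard-core bosons turns into two quasicondensates with momenta $\pm\pi/2$ \cite{rigol04}. This effect has been observed \cite{vidmar15} and is well understood analytically \cite{takacs24}.

Much less is known in higher dimensions. Hen and Rigol \cite{hen10} found finite-momentum condensates of hard-core bosons within the Gutzwiller approximation. Jreissaty, Carrasquilla, Wolf, and Rigol \cite{jreissaty11} extended that calculation to finite interactions in two dimensions. For expansion along $x$, they found peaks at $k_y=0$ and $\cos k_x=-\eta$, where $\eta=J_y/J_x$ is the hopping ratio. For expansion in all directions, they found a simple condensate spread over the zero-energy contour of the band. They explained both sets of momenta by assuming that the atoms collect in modes of zero energy. They also pointed out that a Gutzwiller state has at most one macroscopically occupied orbital, and left open whether the exact dynamics gives a simple condensate, a fragmented one, or a quasicondensate. The approximation has a second limitation: a pure Mott insulator is stationary in it, so all melting is triggered by the surrounding superfluid.

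Later work has not settled the question. Experiments in two dimensions show a slowly expanding core \cite{ronzheimer13}. Matrix-product-state calculations for up to $4\times4$ atoms show weight near the zero-energy contour, strongest at $(\pm\pi/2,\pm\pi/2)$, but cannot decide whether there is a condensate \cite{hauschild15}. Gutzwiller dynamics is known to become exact at large coordination number \cite{snoek11,farhat25}, and corrections have been computed for homogeneous quenches \cite{navez10}. The exactness holds at fixed time, however, while a pure insulator melts on a time scale that diverges in this limit.

Here we control the large-coordination limit up to and through the melting time. This determines which kind of condensate forms. It also replaces the assumption about zero-energy modes by a mechanism: the edge of the insulator is an amplifier whose gain diverges exactly at zero energy, for any interaction strength.

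Several ingredients are borrowed. Our phase-space equation is of the type derived by Trimborn, Witthaut, and Korsch \cite{trimborn08}. Describing the decay of an unstable state by classical trajectories with Gaussian initial amplitudes is an idea from superfluorescence \cite{haake79}; see also Refs.~\cite{vardi01,bakhtin08}. We prove the version needed here. Collective emission from a Mott insulator into an untrapped internal state was proposed in Ref.~\cite{devega08}, and instabilities caused by repeated amplifying reflections are familiar from analog gravity \cite{corley99,giacomelli21}.

Section~\ref{sec:model} defines the model and the approach. Section~\ref{sec:initial} describes the initial state and the growth of its fluctuations. Sections~\ref{sec:one} and \ref{sec:all} treat expansion in one and in all directions, and Sec.~\ref{sec:concl} concludes.

\section{Model and phase-space approach}\label{sec:model}

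Let $h$ be the nearest-neighbor hopping matrix of the square lattice, with dispersion
\begin{equation}
\epsilon_{\mathbf k}=-2J_x\cos k_x-2J_y\cos k_y,\qquad J_x,J_y>0,
\end{equation}
and band edge $\epsilon_0=2(J_x+J_y)$. We replace each site $i$ by a cluster of $M$ sites and connect all sites of neighboring clusters:
\begin{equation}\label{H}
\hat H=\sum_{ij}h_{ij}\hat A_i^\dagger\hat A_j+\frac U2\sum_{i,m}\hat n_{im}(\hat n_{im}-1),\qquad
\hat A_i=\frac1{\sqrt M}\sum_{m=1}^M\hat a_{im}.
\end{equation}
The coordination number is $4M$, and $M=1$ is the ordinary Bose-Hubbard model. We set $\hbar=1$ and assume
\begin{equation}\label{Uc}
U>(3+2\sqrt2)\,\epsilon_0,
\end{equation}
which is the whole range in which the mean-field $n=1$ insulator exists. As in Ref.~\cite{jreissaty11}, the system lies in a finite box and occupations are cut off at $n_c$. Any finite $n_c\ge2$ is allowed. The hard-core case $n_c=1$ follows by deleting the variable $Y$ below and letting $U\to\infty$ in Eq.~\eqref{mode}.

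Our states are invariant under permutations within each cluster. Orbitals that sum to zero on every cluster therefore hold at most $2n_c$ atoms each. Condensation \cite{penrose56} is decided by the eigenvalues $\lambda_0\ge\lambda_1\ge\dots$ of $\rho_{ij}=\langle\hat A_i^\dagger\hat A_j\rangle$. The condensate is simple if exactly one eigenvalue is proportional to the atom number $N_b\propto M$, and fragmented if several are.

In a Gutzwiller state, all sites of cluster $i$ are in the same state $\psi_i$. We write $\langle O\rangle_i$ for expectation values in $\psi_i$, and $\Phi_i=\langle a\rangle_i$. The Gutzwiller equations,
\begin{equation}\label{Gutz}
i\dot\psi_i=\Big[f_ia^\dagger+f_i^*a+\frac U2n(n-1)\Big]\psi_i,\qquad f=h\Phi,
\end{equation}
do not depend on $M$ and are those solved in Ref.~\cite{jreissaty11}.

To go beyond them, let $\hat P(\psi)$ project on a Gutzwiller state. The Husimi function $Q(\psi)=\langle\Psi(t)|\hat P(\psi)|\Psi(t)\rangle$ of the exact state, once normalized, is a probability density on a product of complex projective spaces. We denote its averages by $\E$. For a one-site operator $O$, let $\partial_{iO}$ be the derivative along $\delta\psi_i=O\psi_i$ at fixed $\psi_i^*$. With $D=n_c+1$, differentiation of $\hat P$ and of the invariant measure gives
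\begin{equation}\label{rules}
\sum_m\hat O_{im}\hat P=(M\langle O\rangle_i+\partial_{iO})\hat P,\qquad
\int\partial_{iO}F\,d\psi=\int(D\langle O\rangle_i-\tr O)F\,d\psi .
\end{equation}
We apply the first identity to $\dot Q=i\langle\hat H\hat P\rangle+\text{c.c.}$ and integrate by parts with the second. For every smooth $F$, the result is the exact equation
\begin{equation}\label{exact}
\frac{d}{dt}\E F=\E\Big[\partial_tF+\mathcal VF+\frac1M\mathcal DF\Big],\qquad
\mathcal D=i\sum_{ij}h_{ij}(\partial_{ia^\dagger}-D\Phi_i^*)(\partial_{ja}-D\Phi_j)+\text{c.c.}
\end{equation}
Here $\mathcal V$ is the derivative along the flow \eqref{Gutz}. The terms of $\mathcal D$ without derivatives cancel on each bond. Choosing $F$ constant along the flow shows that, over any fixed time interval, Eq.~\eqref{Gutz} transports the distribution with an error $O(1/M)$. Equation~\eqref{rules} also gives
\begin{equation}\label{moments}
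\langle\hat A_i\rangle=\frac{M+D}{\sqrt M}\,\E\Phi_i,\qquad
\rho_{ij}=\frac{(M+D)^2}{M}\,\E\,\Phi_i^*\Phi_j-\delta_{ij}\frac{M+D}{M}\,\E\big[\langle aa^\dagger\rangle_i-|\Phi_i|^2\big].
\end{equation}
Below, $c$ and $C$ denote positive constants independent of $M$.

\section{The initial state and its fluctuations}\label{sec:initial}

Let $\nu_i=1$ on a finite set $\Lambda$ and $\nu_i=0$ elsewhere. The pure insulator is the Fock state $\psi_i=|\nu_i\rangle$. To represent a thin superfluid layer, we also allow $\psi_i\propto|1\rangle+\sigma|0\rangle$ on the boundary of $\Lambda$. We call this layer the seed.

Write $\psi_i\propto|\nu_i\rangle+\sum_{n\ne\nu_i}z_{in}|n\rangle$. Set $X_i=z_{i0}^*$ and $Y_i=z_{i2}$ on $\Lambda$, and $X_i=z_{i1}$ and $Y_i=0$ outside. The vector $z$ collects $X$, $Y$, and the remaining $z_{in}$. The initial state is at a point $\sigma z_s$. For $\sigma=0$ its Husimi density is proportional to $\prod_i(1+|z_i|^2)^{-M-D}$, and the seed only rotates this density. The initial mean-square distance from $\sigma z_s$ is thus $O(1/M)$. If $\sigma\to0$, then $\sqrt M(z-\sigma z_s)$ tends to a standard complex Gaussian vector.

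To first order in $z$, Eq.~\eqref{Gutz} reads
\begin{equation}\label{lin}
i\dot X=(1-2\nu)h\Phi,\qquad i\dot Y=UY+\sqrt2\,\nu h\Phi,\qquad\Phi=Bz\equiv X+\sqrt2\,Y.
\end{equation}
The other coordinates decouple and have real frequencies. We write the full equation as $\dot z=Kz+N(z)$, with $K=-i\mathcal L$ and $N=O(|z|^2)$. Let $P_{\rm h}$ project on the hole coordinates $X_i$, $i\in\Lambda$, and let $\Sigma=1-2P_{\rm h}$. Then $\Sigma\mathcal L$ is real and symmetric.

By Eq.~\eqref{lin}, a nonreal $\omega$ is an eigenvalue of $\mathcal L$ exactly when some $\Phi\ne0$ solves
\begin{equation}\label{mode}
(h\Phi)_i=\begin{cases}\omega\,\Phi_i,&i\notin\Lambda,\\ g(\omega)\,\Phi_i,&i\in\Lambda,\end{cases}
\qquad g(\omega)=\frac{\omega(\omega-U)}{\omega+U}.
\end{equation}
Such eigenvalues are the zeros of $\det[1-(\omega-g)\,\nu(\omega-h)^{-1}\nu]$. As the walls recede, this function converges locally uniformly for $\Im\omega>0$, and the spectrum stays bounded. By Hurwitz's theorem, the fastest unstable eigenvalues in each symmetry sector then approach those of the system without the walls. We compute them there.

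Suppose that the largest growth rate $\Gamma=\max\Im\omega$ is positive, as we will prove in both geometries. The gain $G(t)=\|e^{Kt}\|$ lies between constant multiples of $(1+t)^pe^{\Gamma t}$ for some $p\ge0$. Let $z^0(t)$ be the Gutzwiller trajectory of the initial state, and suppose that
\begin{equation}\label{hyp}
|z^0(t)|\le\kappa\,e^{-\gamma_s(T-t)}\qquad(0\le t\le T),
\end{equation}
with $\gamma_s>0$ fixed and $\kappa$ small. Put $\delta=G(T)/\sqrt M$. We claim that at time $T$
\begin{gather}
\text{Prob}\big(|z-z^0(T)|>r\big)\le C\delta^2/r^2,\label{tail}\\
\E\,e^{2i\Re(u^\dagger z)/\delta}=\exp\Big[-\frac{|e^{K^\dagger T}u|^2}{2G(T)^2}\Big]+O(\delta^{1/3})+o(1).\label{char}
\end{gather}
Equation~\eqref{tail} holds for all small $r$. Equation~\eqref{char} holds for fixed $u$ when $M\to\infty$, $\kappa\to0$, and $\delta$ tends to a small positive value.

To prove Eq.~\eqref{tail}, choose $\gamma<\Gamma$ above all smaller growth rates and such that $\gamma+\min(\gamma,\gamma_s)>\Gamma$. For $w=z-z^0(t)$, define
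\begin{equation}
\|w\|_t^2=\int_t^{T+1}e^{2\gamma(T-s)}|e^{K(s-t)}w|^2ds,\qquad\text{so that}\qquad
ce^{\gamma(T-t)}|w|\le\|w\|_t\le CG(T-t)|w|.
\end{equation}
This norm does not increase under the linear flow. The remainder $R=N(z^0+w)-N(z^0)$ obeys $|R|\le C(|z^0|+|w|)|w|$. Along the full flow, therefore,
\begin{equation}\label{drift}
\frac d{dt}\|w\|_t\le CG(T-t)|R|\le b(t)\,(\kappa+\|w\|_t)\,\|w\|_t,
\end{equation}
where $b(t)=CG(T-t)e^{-[\gamma+\min(\gamma,\gamma_s)](T-t)}$ satisfies $\int_0^Tb\,dt\le C$.

Let $r_t=r\exp(-2\int_t^Tb)$ and $\chi_t=\chi(\|w\|_t^2/r_t^2)$. Here $\chi$ is smooth and nonincreasing, equals $1$ on $[0,1/2]$, and vanishes beyond $1$. Equation~\eqref{drift} gives $(\partial_t+\mathcal V)\chi_t\ge0$. Moreover $|\mathcal D\chi_t|\le CG(T-t)^2/r^2$, and Chebyshev's inequality gives $1-\E\chi_0\le C\delta^2/r^2$. Since $\int_0^TG^2dt\le CG(T)^2$, Eq.~\eqref{exact} yields
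\begin{equation}\label{cut}
1-\E\chi_T\le C\delta^2/r^2,\qquad\int_0^T\E\,(\partial_t+\mathcal V)\chi_t\,dt\le C\delta^2/r^2 .
\end{equation}
The first bound implies Eq.~\eqref{tail}.

To prove Eq.~\eqref{char}, we need $\mathcal D$ at $z=0$. There $\partial_{ia^\dagger}=\partial/\partial X_i$ and $\partial_{ia}=0$ outside $\Lambda$, while $\partial_{ia^\dagger}=\sqrt2\,\partial/\partial Y_i$ and $\partial_{ia}=\partial/\partial X_i^*$ on $\Lambda$. Comparison with Eq.~\eqref{lin} shows that the second-order part of $\mathcal D$ at $z=0$ is
\begin{equation}\label{D0}
\mathcal D_0=-\frac12\sum_{ab}(K+K^\dagger)_{ab}\frac{\partial^2}{\partial z_a\partial z_b^*}.
\end{equation}
With $u_t=e^{K^\dagger(T-t)}u/\delta$, the bounded function $F_t=\exp[2i\Re(u_t^\dagger w)+|u_t|^2/2M]$ makes the integrand of Eq.~\eqref{exact} vanish when $R=0$ and $\mathcal D=\mathcal D_0$. We insert $\chi_tF_t$ in Eq.~\eqref{exact}, with $r\ge\delta$, and integrate over time. There are three errors:
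\begin{itemize}
\item Terms with derivatives of $\chi_t$ give $O(\delta/r)$, by Eq.~\eqref{cut} and $|\nabla\chi_t|\le CG(T-t)/r$.
\item The remainder $R$ gives $O[(\kappa+r)r/\delta]$, by Eq.~\eqref{drift}.
\item The difference $\mathcal D-\mathcal D_0$ gives $O(\kappa+r+M^{-1/2})$.
\end{itemize}
The initial Gaussian average of $F_0$ is $\exp(-|u_0|^2/2M)+o(1)$, and $|u_T|^2/M\to0$. Taking $r=\delta^{2/3}$ proves Eq.~\eqref{char}.

These estimates determine the nonlinear stage. Let $\mathcal E$ be the span of the eigenvectors with $\Im\omega=\Gamma$. For $\xi\in\mathcal E$, the equation
\begin{equation}\label{unstable}
z_\xi(\tau)=e^{K\tau}\xi+\int_{-\infty}^\tau e^{K(\tau-s)}N(z_\xi(s))\,ds
\end{equation}
is a contraction on functions of size $O(e^{\gamma\tau})$ at large negative $\tau$, because $2\gamma>\Gamma$. It defines a unique Gutzwiller trajectory, which we continue to all $\tau$. The trajectory is continuous in $\xi$, with $z_\xi(0)=\xi+O(|\xi|^2)$ and $z_\xi(\tau+s)=z_{e^{Ks}\xi}(\tau)$. We denote its order parameter by $\Phi_\xi(\tau)$.

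Define the melting time by
\begin{equation}
G(T_M)=\sqrt M,\qquad\text{so that}\qquad T_M=\frac{\ln M}{2\Gamma}+O(\ln\ln M).
\end{equation}
Every sequence $M\to\infty$ has a subsequence on which the Husimi distribution at $T_M$ converges and $e^{KT_M}/\sqrt M\to\Pi$. The matrix $\Pi$ has norm one, commutes with $K$, and has range in $\mathcal E$. On such a subsequence, and provided $\kappa\to0$, we have for every real $\tau$
\begin{equation}\label{limit}
\frac{\rho_{ij}(T_M+\tau)}M\to\rho^\infty_{ij}(\tau)=\E\,\Phi^*_{\xi,i}(\tau)\Phi_{\xi,j}(\tau),
\end{equation}
where $\xi$ is a centered complex Gaussian vector with covariance $\Pi\Pi^\dagger/2$.

Indeed, by Eq.~\eqref{exact} the limit is a distribution of complete Gutzwiller trajectories $z(\tau)$. Equation~\eqref{tail} with $r=e^{\gamma\tau}$ at negative integers $\tau$, and the Borel-Cantelli lemma, give $z(\tau)=O(e^{\gamma\tau})$ almost surely. Hence $z(\tau)$ solves Eq.~\eqref{unstable} with $\xi$ a sum of generalized eigenvectors of rate $\Gamma$. Equation~\eqref{tail} also shows that $e^{-\Gamma\tau}z(\tau)$ is bounded in probability, which excludes powers of $\tau$ and forces $\xi\in\mathcal E$. Finally, choose $\tau_n\to-\infty$ such that $e^{(K-\Gamma)\tau_n}\to1$ on $\mathcal E$. Along this sequence Eq.~\eqref{char} gives $\E e^{2i\Re(u^\dagger\xi)}=e^{-|\Pi^\dagger u|^2/2}$. Equation~\eqref{limit} then follows from Eq.~\eqref{moments}.

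\section{Expansion in one direction}\label{sec:one}

Let $\Lambda$ be the slab $1\le x\le\ell$, centered in a box that is periodic in $y$. We take its width $W$ to be a multiple of four, and $0<\eta<1$. Each cluster in the two outer columns carries about $M\sigma^2$ condensed atoms. We set $M\sigma^2=M^a$ with $0\le a<1$, or else $\sigma=0$. We fix $\ell$ large and the box sufficiently long, and then let $M\to\infty$.

\medskip
\noindent\textbf{Result 1.} There is a threshold
\begin{equation}\label{ac}
a_c=1-\sqrt{1-\eta^2}+O(1/\ln\ell)
\end{equation}
such that every subsequential limit $\rho^\infty(\tau)$ of $\rho/M$ has the following properties.

(a) If $\sigma=0$ or $a<a_c$, there is a fragmented condensate at $T_M+\tau$ for every $\tau$. All its orbitals have $k_y=\pm\pi/2$, and their occupations come in equal pairs.

(b) If $a>a_c$, condensation occurs around an earlier time $T'_M$. At $T'_M+\tau$, at most one orbital is macroscopically occupied. It has $k_y=0$ and is symmetric about the center of the slab.

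(c) In both cases there are values of $\tau$ at which $\rho^\infty\ne0$ and
\begin{equation}\label{sharp}
\frac{\tr(h^2\rho^\infty)}{\tr\rho^\infty}\le C\Big(\frac{\ln\ell}{\ell}\Big)^2,
\end{equation}
with $C$ independent of $\ell$. Up to a root-mean-square deviation $O(\ln\ell/\ell)$, the momenta are therefore $(\pm\pi/2,\pm\pi/2)$ in case (a) and $(\pm\arccos(-\eta),0)$ in case (b), whatever the value of $U$.
\medskip

We first find the unstable modes. At fixed $k_y$ and $\Im\omega>0$, define $\alpha$ and $\beta$ inside the unit circle by
\begin{equation}\label{ab}
\omega=-2J_y\cos k_y-J_x(\alpha+\alpha^{-1}),\qquad g(\omega)=-2J_y\cos k_y-J_x(\beta+\beta^{-1}).
\end{equation}
For bounded $\Im\omega$, and uniformly in $k_y$,
\begin{equation}\label{bounds}
|\beta|\le e^{-c\Im\omega},\qquad|1-\alpha\beta|\ge c\min(1,|\omega|).
\end{equation}
For the first bound, note that $(\omega+U)(g-\epsilon)$ is a quadratic in $\omega$ with discriminant $U^2+6U\epsilon+\epsilon^2$. By Eq.~\eqref{Uc}, its roots are real and distinct for $|\epsilon|\le\epsilon_0$. So $g$ lies at least $c\Im\omega$ from the band, whereas Eq.~\eqref{ab} places it within $3J_x(1-|\beta|)$ of the band if $|\beta|\ge1/2$. The second bound is obvious if $|\alpha\beta|\le1/2$. Otherwise it follows from the identity $J_x(\alpha-\beta)(1-\alpha\beta)=2U\omega\,\alpha\beta/(\omega+U)$.

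Define $k\in(0,\pi)$ by $\cos k=-\eta\cos k_y$, and let $v=2J_x\sin k$. Since $g=-\omega+O(\omega^2)$ for every $U$,
\begin{equation}\label{small}
\alpha=e^{i(k+\omega/v+\dots)},\qquad\beta=e^{i(-k+\omega/v+\dots)},
\end{equation}
where the dots are real power series starting at $\omega^2$. In particular, $\alpha\beta=1$ at $\omega=0$.

A mode of parity $\pm$ equals $\beta^x\pm\beta^{\ell+1-x}$ for $0\le x\le\ell+1$. Decay outside the slab requires $\Phi_0=\alpha\Phi_1$, that is,
\begin{equation}\label{quant}
1-\alpha\beta=\pm\beta^\ell(\alpha-\beta).
\end{equation}
Writing $\beta=e^{-ik-\zeta/\ell}$, this becomes, for small $\omega$,
\begin{equation}\label{lambert}
\zeta e^\zeta=\pm ie^{-ik\ell}\,\ell\sin k\,[1+O(\zeta/\ell)].
\end{equation}
Take the logarithm, with the phase of the prefactor in $[-\pi,\pi]$. The resulting fixed-point equation for $\zeta$ is a contraction, and it has a root $\zeta=\ln(\ell/\ln\ell)+O(1)$ for either parity.

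Now consider any mode that grows at least as fast as this one. Equations~\eqref{bounds} and \eqref{quant} give $|\omega|\le C\ell^{-c}$, so Eq.~\eqref{lambert} applies to it. Equation~\eqref{small} gives $\Re\zeta=(\ell/v)\Im\omega\,[1+O(|\omega|)]\ge\ln(\ell/\ln\ell)-C$. The modulus of Eq.~\eqref{lambert} then forces $|\zeta|=O(\ln\ell)$ and $\Re\zeta\le\ln(\ell/\ln\ell)+C$. For each $k_y$ and parity, the fastest modes thus have
\begin{equation}\label{rate}
\Im\omega=\frac{2J_x\sqrt{1-\eta^2\cos^2k_y}}{\ell}\,\big[\ln\ell-\ln\ln\ell+O(1)\big],\qquad|\omega|=O\Big(\frac{\ln\ell}\ell\Big).
\end{equation}
For large $\ell$, the maximum $\Gamma$ is attained only at $k_y=\pm\pi/2$. The seed lies in the even sector with $k_y=0$, whose largest rate we call $\Gamma_s$. We set $a_c=1-\Gamma_s/\Gamma$, which gives Eq.~\eqref{ac}.

The seed excites every unstable eigenvalue of its sector. If $z$ is a right eigenvector, then $(\Sigma z)^T$ is a left one, and its overlap with $z_s$ is proportional to $X_1=-g\Phi_1/\omega$. This cannot vanish, because $\Phi_1=0$ would leave a Hermitian problem with a nonreal eigenvalue on $x\le0$, and then $\Phi=0$ everywhere. Hence $|e^{Kt}z_s|$ grows as $e^{\Gamma_st}$, up to a power of $t$. We define
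\begin{equation}
\sigma|e^{KT'_M}z_s|=1,\qquad\text{so that}\qquad T'_M=\frac{(1-a)\ln M}{2\Gamma_s}+O(\ln\ln M).
\end{equation}
The Gutzwiller flow preserves this sector. Iterating its integral equation gives
\begin{equation}\label{seed}
z^0(t)=\sigma e^{Kt}z_s+O\big(e^{2\Gamma_s(t-T'_M)}\big),\qquad0\le t\le T'_M-C,
\end{equation}
so Eq.~\eqref{hyp} holds with $\gamma_s=\Gamma_s$ and $\kappa=Ce^{\Gamma_s(T-T'_M)}$.

If $a<a_c$, then $T'_M-T_M\to\infty$. Thus $\kappa\to0$ at $T=T_M+\tau$, and Eq.~\eqref{limit} applies, as it does for $\sigma=0$. Every $\xi\in\mathcal E$ is invariant under a translation by two rows combined with $\hat a\to-\hat a$. This is a symmetry of Eq.~\eqref{Gutz}, so uniqueness gives
\begin{equation}
\Phi_\xi(x,y+2;\tau)=-\Phi_\xi(x,y;\tau)\qquad\text{for all }\tau .
\end{equation}
Only $k_y=\pm\pi/2$ is therefore present, and $J_y$ drops out of the nonlinear evolution. Reflection in $y$ pairs the occupations. Small values of $\xi$ ensure that $\rho^\infty(\tau)\ne0$. This proves (a).

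If $a>a_c$, then $\delta\to0$ at $T=T'_M+\tau$. For large negative $\tau$, Eq.~\eqref{tail} shows that the distribution concentrates on $z^0(T)$, and Eq.~\eqref{exact} extends this to all $\tau$. Any limit of $\rho/M$ is then $\Phi_i^*\Phi_j$ for a single trajectory in the sector of the seed. By Eq.~\eqref{seed}, that trajectory begins as $e^{K\tau}\xi+O(e^{2\Gamma_s\tau})$, with $\xi$ a nonzero sum of eigenvectors of rate $\Gamma_s$. This proves (b).

In either case, as $\tau\to-\infty$, $\Phi$ divided by its exponential growth factor approaches $\sum_\omega e^{-i\tau\Re\omega}B\xi_\omega$ in mean square. Here $\xi_\omega$ is the component of $\xi$ with eigenvalue $\omega$. Cross terms between different $\omega$ vanish on averaging over $\tau$. Each diagonal term obeys $|hB\xi_\omega|\le C|\omega||B\xi_\omega|$, by Eq.~\eqref{mode}. With Eq.~\eqref{rate}, this gives Eq.~\eqref{sharp} at arbitrarily negative values of $\tau$, and proves (c).

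The seeded condensate also exists at finite coordination number, in arbitrarily wide systems.

\medskip
\noindent\textbf{Result 2.} Fix $\ell$ and the box length as above. There is a $c>0$ with the following property. For each small $\sigma>0$ there is a time at which, for all $M\ge M_0(\sigma)$ and all $W$, one orbital holds at least $cN_b$ atoms. This orbital has $k_y=0$ and obeys Eq.~\eqref{sharp}. The initial condensate fraction is only $O(\sigma^2+1/MW)$.
\medskip

The trajectory $z^0$ does not depend on $W$. By the argument just given, every sequence $\sigma\to0$ has a subsequence on which it converges, after a time shift, to a trajectory with property (c). Hence for each small $\sigma$ there is a time $t$ at which its order parameter $\Phi^0$ obeys Eq.~\eqref{sharp} and $\sum_x|\Phi^0_x|^2\ge c'$, with $c'$ independent of $\sigma$.

In Eq.~\eqref{exact}, take $F$ to be $\Phi_i$ evolved to this time by Eq.~\eqref{Gutz}. Each cluster has at most four neighbors, so Gronwall's inequality bounds the sums over sites of $|\nabla F|$ and $|\nabla^2F|$ independently of $W$. Thus $\E\Phi_i=\Phi_i^0+O(M^{-1/2})$, uniformly in $W$. The annihilation operator $\hat A$ of the orbital $\Phi^0/|\Phi^0|$ then satisfies $\langle\hat A^\dagger\hat A\rangle\ge|\langle\hat A\rangle|^2\ge c'MW/2$ for large $M$, by Eq.~\eqref{moments}. Since $N_b\le M\ell W$, Result 2 follows.

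\section{Expansion in all directions}\label{sec:all}

We now release a pure insulator in a rectangular box with open boundaries.

\medskip
\noindent\textbf{Result 3.} Let $\Lambda$ be any finite nonempty set, with the walls sufficiently far from it. Then $\Gamma>0$, and for every $\tau$
\begin{equation}\label{frag}
\liminf_{M\to\infty}\frac{\lambda_1(T_M+\tau)}{N_b}>0 .
\end{equation}
That is, a condensate forms and it is fragmented.
\medskip

To show that $\Gamma>0$, we consider Eq.~\eqref{lin} on the infinite lattice. We use Pontryagin's theorem \cite{pontryagin44}: if a Hermitian involution $\Sigma$ has exactly $n<\infty$ negative eigenvalues and $\Sigma\mathcal L$ is bounded and Hermitian, then $\mathcal L$ has an $n$-dimensional invariant subspace on which $z^\dagger\Sigma z\le0$.

Here $n=|\Lambda|$. The subspace is the graph of a map $S$ from the hole coordinates (h) to the others (p), with $\|S\|\le1$. On it, $\mathcal L$ is similar to $\mathcal L_{\rm hh}+\mathcal L_{\rm hp}S$. The diagonal of $\mathcal L_{\rm hh}$ vanishes, and each row of $\mathcal L_{\rm hp}$ has norm at most $2(J_x^2+J_y^2)^{1/2}<\epsilon_0$. Taking the trace, we find an eigenvalue with $\Re\omega<\epsilon_0$.

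This eigenvalue cannot be real. Its eigenvector has $\Phi\ne0$, with $h\Phi=\omega\Phi$ outside $\Lambda$ and $(\omega+U)h\Phi=\omega(\omega-U)\Phi$ on $\Lambda$. If $\omega\le-\epsilon_0$, these equations give $|h\Phi|\ge\epsilon_0|\Phi|$, which is impossible for a normalizable $\Phi$.

If $|\omega|<\epsilon_0$, they show that the Fourier transform of $\Phi$ is a trigonometric polynomial divided by $\omega-\epsilon_{\mathbf k}$. Polynomial division in $e^{ik_x}$ leaves a remainder $r_0(k_y)+r_1(k_y)e^{ik_x}$. For $k_y$ in some interval, the denominator has two real zeros in $k_x$, and normalizability requires the remainder to vanish at both. The trigonometric polynomials $r_0$ and $r_1$ then vanish identically, so $\Phi$ has finite support. But Eq.~\eqref{mode} fails at the right-hand neighbor of a rightmost point of that support. So $\omega$ is not real. Since $\mathcal L$ is real, $\omega^*$ is also an eigenvalue. Hence $\Gamma>0$, and $\Gamma$ stays bounded away from zero in large boxes.

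Next, suppose that a limit $\rho^\infty(\tau_0)$ in Eq.~\eqref{limit} has rank at most one. Then $\Phi_\xi(\tau_0)$ lies on one complex line for all $\xi$ in the range of $\Pi$. That range is invariant under $K$, so it contains an eigenvector $\xi$, with eigenvalue $\omega$, and all its multiples $e^{-i\omega s}\xi$. These multiples generate the time translates of one trajectory. That trajectory must therefore have a fixed shape:
\begin{equation}\label{shape}
\Phi_\xi(\tau)=q(\tau)\varphi\quad\text{for all }\tau,\qquad\varphi\propto B\xi,\qquad\max_i|\varphi_i|=1 .
\end{equation}
In particular, $|q|\le\sqrt{n_c}$.

The mode $\varphi$ is nonzero at some site $i$ of the last column of the box, since otherwise Eq.~\eqref{mode} would make it vanish column by column. Also $\varphi=(\omega-g)(\omega-h)^{-1}\nu\varphi$, and the resolvent at nonreal energy decays exponentially with distance \cite{combes73}. So $|\varphi_i|$ is as small as we wish in a large box.

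Site $i$ starts empty and is driven by $f_i=\omega q\varphi_i$. Its amplitude outside $|0\rangle$ is at most $|\omega\varphi_i|I$, where $I(\tau)=\int_{-\infty}^\tau|q|\,ds$. In the equation $i\dot\Phi_i=f_i\langle[a,a^\dagger]\rangle_i+U\langle na\rangle_i$, the deviation of the right-hand side from $f_i$ is quadratic in this amplitude. Hence
\begin{equation}
\frac{d|q|}{d\tau}\ge\Gamma|q|-C|\varphi_i|I^2,
\end{equation}
with $C$ independent of the box. At early times $|q|/I\to\Gamma$. As long as $\Gamma I\le2|q|$, the bound on $|q|$ and the smallness of $|\varphi_i|$ give $d|q|/d\tau\ge3\Gamma|q|/4$, and this in turn preserves $\Gamma I\le2|q|$. So $|q|$ grows without bound, a contradiction. Every limit thus has rank at least two, which proves Eq.~\eqref{frag}.

The momenta emitted by a large cloud can be found explicitly in the early stage, before its edges influence one another. Take an $\ell\times\ell$ insulator with $J_x=J_y=J$, and restrict $\rho$ to the initially empty sites. We send $M$, the box size, $\ell$, and $t$ to infinity in that order.

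\medskip
\noindent\textbf{Result 4.} The emitted atoms concentrate on the contour $|k_x|+|k_y|=\pi$. On each of its four sides their number is distributed as
\begin{equation}\label{sin4}
dN\simeq\frac2\pi\,\ell J^2t^2\sin^4k_y\,|dk_y| ,
\end{equation}
in the sense of weak convergence after division by $\ell t^2$. For one edge parallel to $y$ and each $k_y\ne0,\pi$, the natural-orbital occupations are
\begin{equation}\label{brown}
\lambda_m(k_y)=\Big[\frac{16J^2\sin^4k_y}{\pi^2(2m+1)^2}+o(1)\Big]t^2,\qquad m=0,1,2,\dots
\end{equation}
Neither formula depends on $U$.
\medskip

At fixed $t$, Eq.~\eqref{exact} and Gronwall's inequality bound the fourth moment of the distance from $z=0$ by $C/M^2$. Equations~\eqref{exact} and \eqref{D0} then show that the limiting covariance $\mathcal C$ of $\sqrt Mz$ obeys $\dot{\mathcal C}=K\mathcal C+\mathcal CK^\dagger-(K+K^\dagger)/2$, with $\mathcal C(0)=1$. Using $e^{Kt}\Sigma e^{K^\dagger t}=\Sigma$, we get
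\begin{equation}
\mathcal C=\tfrac12\big(1+e^{Kt}e^{K^\dagger t}\big)=1-P_{\rm h}+e^{Kt}P_{\rm h}e^{K^\dagger t}.
\end{equation}
The part $1-P_{\rm h}$ cancels the last term of Eq.~\eqref{moments}. Therefore
\begin{equation}\label{early}
\rho_{ij}(t)\to\sum_{l\in\Lambda}u_l^*(i,t)\,u_l(j,t),
\end{equation}
where $u_l$ is the field $\Phi$ of Eq.~\eqref{lin} started from $X_i=\delta_{il}$, $Y=0$.

Since $K$ is bounded and couples only neighbors, $e^{Kt}$ decays faster than exponentially with distance. As $\ell\to\infty$ the corners are negligible, and each edge acts as a half plane. Take $\Lambda=\{x\le0\}$ and fix $k_y$. The transform $\tilde u_l=-i\int_0^\infty e^{i\omega s}u_l\,ds$ obeys $(g-h)\tilde u_l=(g/\omega)\delta_{xl}$ for $x\le0$ and $(\omega-h)\tilde u_l=0$ for $x\ge1$. Matching the decaying solutions gives, at the edge,
\begin{equation}\label{edge}
\tilde u_l(0,\omega)=-\frac g\omega\,\frac{\beta^{|l|+1}}{J(1-\alpha\beta)}.
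\end{equation}
By Eq.~\eqref{small}, this has a pole at $\omega=0$, inside the continuum. In optics, such a pole marks a laser exactly at threshold \cite{mostafazadeh11}.

Equation~\eqref{bounds} and the boundedness of $g\beta$ give $|\tilde u_l(0,\omega)|\le Ce^{-c|l|\Im\omega}/|\omega|$. We may therefore apply Plancherel's theorem on the line $\Im\omega=1/t$. In the variables $\omega t$ and $l/t$, this bound permits dominated convergence, and Eq.~\eqref{small} supplies the limit. The outcome is
\begin{equation}\label{step}
\sum_{l\le0}\int_0^t\Big|u_l(0,s)-i\sin k\;e^{-ik(|l|+1)}\,\theta(vs-|l|)\Big|^2ds=o(t^2),
\end{equation}
where $\theta$ is the step function. To leading order, the edge field has the covariance $v\sin^2k\,\min(s,s')$ of a Brownian motion.

For $x\ge1$, $u_l$ evolves freely on a half chain, with the source $-Ju_l(0,s)$ at $x=1$. A sine transform gives its amplitude at energy $E$ as
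\begin{equation}
i\sqrt{\frac{v(E)}{2\pi}}\int_0^te^{-iE(t-s)}u_l(0,s)\,ds ,
\end{equation}
where the group velocity $v(E)$ is at most $2J$ and is continuous at $E=0$. By Eq.~\eqref{step}, the weight concentrates at energies of order $1/t$, so $v(E)$ may be replaced by $v$. Up to an error $o(t^2)$ in trace norm, $\rho$ then has the spectrum of the kernel $v^2\sin^2k\,\min(s,s')$ on $[0,t]$. The eigenvalues of $\min(s,s')$ are $4t^2/[\pi(2m+1)]^2$, and $\sin k=|\sin k_y|$. This gives Eq.~\eqref{brown}, with total occupation $2J^2t^2\sin^4k_y$.

A half-chain state with a narrow energy distribution has a small amplitude at $x=1$, so the distribution remains narrow on the full chain. Hence $|k_x|\to k$. The bound on $\tilde u_l$ is uniform in $k_y$, so we may integrate with the weight $\ell\,dk_y/2\pi$. Adding the four edges gives Eq.~\eqref{sin4}.

The weight \eqref{sin4} vanishes at the vertices of the contour and peaks on the diagonals. This agrees qualitatively with the simulations of Refs.~\cite{jreissaty11,hauschild15}. Equation~\eqref{brown} shows that the emission is fragmented even at a single $k_y$: the leading orbital carries a fraction $8/\pi^2$ of it.

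Our last result requires no limit and applies to both geometries.

\medskip
\noindent\textbf{Result 5.} Take hard-core bosons on the ordinary square lattice ($M=n_c=1$), initially in a Fock state. Suppose that the state and the box are invariant under a reflection that exchanges the two sublattices. Then, at all times, every eigenvalue of $\rho$ has even multiplicity. In particular $\lambda_0=\lambda_1$, and a simple condensate never forms.
\medskip

Examples are a disk centered on a plaquette and a slab of even width. The proof starts from the dynamical symmetry of Schneider \textit{et al.} \cite{schneider12}. Let $s_i=\pm1$ label the sublattices. Complex conjugation in the Fock basis, followed by $\hat a_i\to s_i\hat a_i$, reverses the sign of $\hat H$ and is antiunitary. It thus commutes with $e^{-i\hat Ht}$. It also preserves the initial state up to a sign, so $\rho_{ij}=s_is_j\rho_{ij}^*$ at all times.

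The matrix $\rho$ commutes with the reflection $\mathcal R$ as well, and hence with the antiunitary map $\mathcal T\varphi=\mathcal Rs\varphi^*$. Because $\mathcal Rs=-s\mathcal R$, we have $\mathcal T^2=-1$. Each natural orbital $\varphi$ is therefore orthogonal to its equally occupied partner $\mathcal T\varphi$, as in Kramers' theorem.

\section{Conclusions}\label{sec:concl}

At large coordination number, an expanding pure Mott insulator forms a true condensate, and that condensate is fragmented. In this limit, this answers the question left open in Ref.~\cite{jreissaty11}. The tunable momentum $\arccos(-\eta)$ is correct for thick slabs at every interaction strength in the Mott regime, but it is inherited from the superfluid at the edges. When that seed falls below the threshold \eqref{ac}, quantum fluctuations select $(\pm\pi/2,\pm\pi/2)$. The superfluid wings of Ref.~\cite{jreissaty11} have a finite amplitude, which corresponds to $a=1$ and lies on the seeded side.

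The results have definite limits. Results 1--4 require large $M$. The condensate fractions are proved to be positive, but we have not bounded them uniformly in the size of the insulator, apart from its width in Result 2. The sharp value of $k_x$ in Result 1 is established during the growth of the condensate, and Eq.~\eqref{sin4} describes only the early emission. For $M=1$, Result 5 excludes a simple condensate of hard-core bosons in symmetric clouds. Whether any orbital becomes macroscopically occupied in that case remains open.

\end{document}
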